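\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,tikz}
\usepackage[hidelinks]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Mat}{\mathbf{Mat}}
\newcommand{\Kar}{\mathbf{Kar}}
\newcommand{\Uq}{\mathbf{U}_q}
\newcommand{\T}{\mathfrak{T}}
\newcommand{\Tgr}{\mathfrak{T}^{\mathrm{gr}}_{\lambda}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\QD}{\mathfrak{QD}}
\newcommand{\QDk}{\widehat{\mathfrak{QD}}}
\newcommand{\Di}{\mathcal{D}_{\infty}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\be}{\bar{\eta}}
\newcommand{\bd}{\bar{\delta}}
\newcommand{\dia}[1]{\vcenter{\hbox{\begin{tikzpicture}[scale=.5,very thick]
\path (-.6,0) rectangle (.6,1.4); #1\end{tikzpicture}}}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
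\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Diagrams for tilting modules: a short proof]{A short proof of the diagrammatic presentation of $\Uq(\mathfrak{sl}_2)$-tilting modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Andersen and Tubbenhauer showed that the graded regular blocks of $\Uq(\mathfrak{sl}_2)$-tilting modules at a root of unity are presented by a quotient of the two-color Soergel calculus. We give a short proof. The diagrams act by means of a trace on tilting modules, and their morphism spaces are found by moving annihilation operators past creation operators. No combinatorics of planar graphs and no light leaves are needed. The diagrammatic description of the projective endofunctors follows.
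\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The framework}
This paper concerns the category $\T$ of tilting modules for $\Uq=\Uq(\mathfrak{sl}_2)$, with $q$ a root of unity, and its description by generators and relations. We recall the result and the known ways to reach it, and then explain our argument.

\subsubsection{Tilting modules, walls and diagrams}
A regular block $\T_\lambda$ of $\T$ is generated from one simple module by two \textit{translation through the wall functors}. Its morphisms are governed by an infinite version of the quiver algebra of Khovanov and Seidel \cite{KS}, and path length gives a graded version $\Tgr$.

The two functors correspond to the generators of the infinite dihedral group. Let $\D$ be Elias' \textit{two-color Soergel calculus} for this group \cite{El}, which builds on \cite{EK}. Let $\QD$ be its quotient by two \textit{dead-end relations}, and let $\Mat(\QDk)$ be the additive category generated by the images of the Jones--Wenzl projectors in $\QD$. The main theorem of Andersen and Tubbenhauer \cite{AT} is an equivalence of graded categories
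\[
\Di\colon\Mat(\QDk)\xrightarrow{\ \sim\ }\Tgr .
\]
We prove it as Theorem~\ref{thm-main}, for all $q\neq\pm1$ and all regular blocks.

\subsubsection{Earlier proofs: forests and light leaves}
One has to construct a functor, and one has to bound the morphism spaces of $\QD$. In \cite{AT} the functor is given by matrices in twenty cases, and the relations are checked on these. The bound is obtained by reducing planar graphs to forests and analyzing their faces.

Later work provides another route. Mackaay and Tubbenhauer \cite{MT} let the two-color calculus act on modules over zigzag algebras of finite bipartite graphs, using weights on the vertices. Riche and Williamson \cite{RW} show for reductive groups that an action of the Hecke category by wall-crossing functors identifies the tilting modules of a regular block with the \textit{anti-spherical category}, of which $\QD$ is an example. They construct the action for $\mathrm{GL}_n$, $n\geq3$, from a categorical Kac--Moody action, and point out that similar methods apply to $n=2$ and to quantum groups. See \cite{EL} for a related approach in type $A$. On this route morphisms are controlled by \textit{light leaves} \cite{EW,LW}, and that these span is a substantial theorem.

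\subsubsection{Traces, normal ordering and dots}
Our proof has three steps.

First, the endomorphism ring of the $j$-th indecomposable tilting module, $j\geq1$, is $\kk[\varepsilon]/(\varepsilon^2)$. The \textit{trace} $1\mapsto0$, $\varepsilon\mapsto1/j$ defines an action of $\D$, and the relation involving both colors comes down to $(j-1)+(j+1)=2j$.

Second, we view the generators of $\D$ as creation and annihilation operators. Six local identities \textit{normally order} any product, so morphisms out of the empty word are spanned by products of creations.

Third, in $\QD$ a Jones--Wenzl projector \textit{kills a dot on every strand but the leftmost}. This drops out of the induction showing that it is a projector.

By adjunction only morphisms out of the empty word matter. For these the last two steps leave just the empty diagram and a single dot, and the theorem follows.

The plan of constructing an action and evaluating it on one module is that of \cite{AT,RW}. The first step adapts the weights of \cite{MT} to a half-infinite graph, and uses the standard passage from biadjoint functors to Frobenius algebras \cite{Mu}. The projectors and their recursion come from \cite{We,El}. Normal ordering is an old device, and its closest relative here is the negative-positive decomposition of \cite[Section~7]{EW}. Our contribution is the combination of the second and third steps, which replaces both the face analysis and the light leaves.

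\subsection{An outline of the paper}
\begin{itemize}
\item Section~\ref{sec-tilt} states the textbook facts on tilting modules that we quote, and derives a formula for the translation functors.
\item Section~\ref{sec-quiver} obtains the quiver, the grading and the traces. The quiver is known, but we include its short derivation.
\item Section~\ref{sec-dia} treats the diagrams and proves the equivalence, together with its version for endofunctors.
\end{itemize}
No result of \cite{AT}, and no spanning or basis theorem for Soergel diagrams, is used.

\section{The tilting category}\label{sec-tilt}

Fix a root of unity $q\neq\pm1$. Let $l$ be the order of $q^2$ and $\kk=\mathbb{Q}(q)$. The algebra $\Uq$ is Lusztig's divided power form over $\kk$, and modules are finite-dimensional of type $1$.

\subsection{Tilting modules and blocks}
Let $\Delta_q(m)$ be the Weyl module of highest weight $m\geq0$. A module $M$ is \textit{tilting} if $M$ and $M^*$ are filtered by Weyl modules, and $(M:\Delta_q(m))$ denotes the filtration multiplicity. The \textit{affine Weyl group} $W_l$ is generated by the reflections of $\bZ$ in the \textit{walls} $jl-1$, $j\in\bZ$.

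We quote the following from \cite{APW,An1,An2,Pa}. Parts (a) and (b) are summarized in \cite[Sections~2 and~3.1]{AST}, and \cite{An2,Sa} cover roots of unity of even order.

\begin{thm}(\textbf{Standard facts})\label{thm-facts}
\begin{itemize}
\item[(a)] The category $\T$ of tilting modules is Krull--Schmidt and closed under summands and tensor products. For each $m\geq0$ it has exactly one indecomposable $T_q(m)$ of highest weight $m$.
\item[(b)] For $M,N\in\T$ we have $\dim\Hom(M,N)=\sum_m(M:\Delta_q(m))(N:\Delta_q(m))$.
\item[(c)] The Weyl factors of $T_q(m)$ have highest weights in $W_l.m$.
\item[(d)] $\Delta_q(m)$ is tilting iff it is simple iff $m<l$ or $m\equiv-1\bmod l$. It is then self-dual.
\item[(e)] For $m\geq n$, the character of $\Delta_q(m)\otimes\Delta_q(n)$ is the sum of the characters of $\Delta_q(m-n),\Delta_q(m-n+2),\dots,\Delta_q(m+n)$.
\end{itemize}
\end{thm}

By (b) and (c), $\T$ is the direct sum of the \textit{blocks} $\T_\kappa$ for $-1\leq\kappa\leq l-1$, where $\T_\kappa$ consists of the sums of the $T_q(m)$ with $m\in W_l.\kappa$. Let $p_\kappa$ be the projection to $\T_\kappa$.

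\begin{nota}
Fix $\lambda$ with $0\leq\lambda\leq l-2$. For $i\geq0$ let $\lambda_i$ be the element of $W_l.\lambda$ between $il-1$ and $(i+1)l-1$, and put $T_i=T_q(\lambda_i)$.

We use two colors, red $r$ and green $g$. The color $c_j$ of an integer $j\geq1$ is green if $j$ is odd and red if $j$ is even. Let $I_c$ be the set of $j\geq1$ of color $c$. Put $\mu_r=-1$ and $\mu_g=l-1$. By (b) and (d), the block $\T_{\mu_c}$ is semisimple. Its simple objects are $S_j=\Delta_q(jl-1)$ for $j\in I_c$, and $\End(S_j)=\kk$.
\end{nota}

\subsection{Translation functors}
\begin{defn}(\textbf{Translation functors})
For a color $c$ put $\mu=\mu_c$ and $\nu=|\lambda-\mu|$. Define
\[
\mathcal T_\lambda^\mu=p_\mu(-\otimes\Delta_q(\nu))\colon\T_\lambda\to\T_\mu,\qquad
\mathcal T_\mu^\lambda=p_\lambda(-\otimes\Delta_q(\nu))\colon\T_\mu\to\T_\lambda,\qquad
\Theta_c=\mathcal T_\mu^\lambda\mathcal T_\lambda^\mu .
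\]
In \cite{AT} the functors $\Theta_r,\Theta_g$ are called $\Theta_s,\Theta_t$.
\end{defn}

Since $\nu<l$, the module $\Delta_q(\nu)$ is tilting and self-dual. Hence $\mathcal T_\lambda^\mu$ and $\mathcal T_\mu^\lambda$ are well defined and biadjoint.

\begin{prop}\label{prop-trans}
\begin{itemize}
\item[(a)] The dimension of $\Hom(T_i,T_j)$ is $2$ if $i=j\geq1$, it is $1$ if $i=j=0$ or $|i-j|=1$, and it is $0$ otherwise.
\item[(b)] Naturally in $M\in\T_\lambda$, we have $\Theta_cM\cong\bigoplus_{j\in I_c}\Hom(T_j,M)\otimes T_j$.
\item[(c)] If $j\geq1$ and $0\neq f\colon T_j\to M$, then $hf\neq0$ for some $h\colon M\to T_j$.
\end{itemize}
\end{prop}

\begin{proof}
Let $j\in I_c$ and $\mu=\mu_c$. The elements of $W_l.\lambda$ closest to $jl-1$ are $\lambda_{j-1}$ and $\lambda_j$, both at distance $\nu$. By Theorem~\ref{thm-facts}(e), the tilting module $\mathcal T_\mu^\lambda S_j$ therefore has exactly two Weyl factors, $\Delta_q(\lambda_{j-1})$ and $\Delta_q(\lambda_j)$. It has $T_j$ as a summand, and $\Delta_q(\lambda_j)$ is not tilting. Thus $\mathcal T_\mu^\lambda S_j\cong T_j$.

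\textbf{(a).} We now know the Weyl factors of $T_j$ for $j\geq1$, and $T_0=\Delta_q(\lambda_0)$. Apply Theorem~\ref{thm-facts}(b).

\textbf{(b).} Semisimplicity and adjunction give
\[
\mathcal T_\lambda^\mu M\cong\bigoplus_{j\in I_c}\Hom(S_j,\mathcal T_\lambda^\mu M)\otimes S_j\cong\bigoplus_{j\in I_c}\Hom(T_j,M)\otimes S_j .
\]
Now apply $\mathcal T_\mu^\lambda$.

\textbf{(c).} The adjoint $\mathcal T_\lambda^\mu(f)\circ\mathrm{unit}\colon S_j\to\mathcal T_\lambda^\mu M$ of $f$ is non-zero, so it has a left inverse. By the other adjunction this left inverse is $\mathrm{counit}\circ\mathcal T_\lambda^\mu(h)$ for some $h\colon M\to T_j$. Hence $\mathcal T_\lambda^\mu(hf)\neq0$.
\end{proof}

\section{The quiver algebra, gradings and traces}\label{sec-quiver}

\subsection{The quiver and the graded block}
\begin{prop}\label{prop-quiver}
There are $u_i\colon T_i\to T_{i+1}$ and $d_{i+1}\colon T_{i+1}\to T_i$, for $i\geq0$, with
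\begin{equation}\label{eq-quiver}
d_1u_0=0,\qquad u_iu_{i-1}=0=d_id_{i+1},\qquad d_{i+1}u_i=u_{i-1}d_i=:\varepsilon_i\qquad(i\geq1).
\end{equation}
Together with the identities and the $\varepsilon_i$, they form a basis of $\bigoplus_{i,j}\Hom(T_i,T_j)$.
\end{prop}

\begin{proof}
Choose any non-zero $u_i$ and $d_{i+1}$. The middle relations hold by Proposition~\ref{prop-trans}(a). No composite $T_i\to T_{i\pm1}\to T_i$ is invertible, since these are non-isomorphic indecomposables. In particular $d_1u_0=0$. For $i\geq1$, the maps $d_{i+1}u_i$ and $u_{i-1}d_i$ are non-zero by Proposition~\ref{prop-trans}(c). They lie in the radical of the two-dimensional local algebra $\End(T_i)$, so they are proportional. Rescale $d_2,d_3,\dots$ in turn to make them equal. The last claim follows by counting dimensions.
\end{proof}

The relations \eqref{eq-quiver} kill all paths of length three. Hence they present $\bigoplus_{i,j}\Hom(T_i,T_j)$, which is thus the Khovanov--Seidel algebra $Q_\infty$. We grade it by path length, and set $\varepsilon_0=0$.

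A \textit{graded category} is a $\kk$-linear category with graded morphism spaces. For such a category $\mathcal C$, the objects of $\Mat(\mathcal C)$ are finite formal sums of shifted objects $X\langle s\rangle$. A morphism $X\to Y$ of degree $d$ has degree $d+s'-s$ as a morphism $X\langle s\rangle\to Y\langle s'\rangle$. The Karoubi envelope $\Kar$ adjoins images of idempotents of degree zero. Isomorphisms in graded categories have degree zero.

\begin{defn}(\textbf{The graded block})
Let $\Tgr$ be the graded category of finite sums of the $T_i\langle s\rangle$. We lift the translation functors by
\begin{equation}\label{eq-theta}
\Theta_cM=\bigoplus_{j\in I_c}\Hom(T_j,M)\otimes T_j\langle-1\rangle ,
\end{equation}
where a basis vector of $\Hom(T_j,M)$ of degree $s$ contributes a summand $T_j\langle s-1\rangle$.
\end{defn}

These are the gradings of \cite{AT}. The category $\Tgr$ is equivalent to that of finitely generated graded projective $Q_\infty$-modules, so it is Krull--Schmidt and idempotent complete. Forgetting degrees gives back $\T_\lambda$. From \eqref{eq-theta} we read off
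\begin{equation}\label{eq-fusion}
\Theta_rT_0=0,\qquad
\Theta_{c_{i+1}}T_i\cong\begin{cases}T_{i+1},&i=0,1,\\ T_{i+1}\oplus T_{i-1},&i\geq2.\end{cases}
\end{equation}

\subsection{Traces and adjunctions}\label{sub-trace}
For $j\geq1$ define a linear form on $\End(T_j)$ by
\[
\tr_j(1)=0,\qquad\tr_j(\varepsilon_j)=1/j .
\]
The pairing $\Hom(M,T_j)\times\Hom(T_j,M)\to\kk$, $(h,f)\mapsto\tr_j(hf)$, is perfect for all $M$. By additivity it suffices to see this for $M=T_j$ and $M=T_{j\pm1}$, where the dual bases $f^\vee$ are
\begin{equation}\label{eq-dual}
1^\vee=j\varepsilon_j,\qquad\varepsilon_j^\vee=j\cdot1,\qquad u_j^\vee=jd_{j+1},\qquad d_j^\vee=ju_{j-1}.
\end{equation}

Fix a color $c$. For a family $V=(V_j)_{j\in I_c}$ of vector spaces of finite total dimension, and for $M\in\T_\lambda$, put
\[
\sE V=\bigoplus_{j\in I_c}V_j\otimes T_j,\qquad\sF M=(\Hom(T_j,M))_{j\in I_c}.
\]
Then $\Theta_c=\sE\sF$ up to the shift. There are no maps between distinct $T_j$ of the same color, so $\sF\sE V=(V_j\otimes\End(T_j))_j$.

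The functor $\sE$ is left adjoint to $\sF$. The unit is $\iota(v)=v\otimes1$, and the counit $\be\colon\Theta_cM\to M$ is evaluation. Since the pairing is perfect, $\sE$ is also right adjoint to $\sF$, with counit and unit
\[
\tau(v\otimes a)=\tr_j(a)v,\qquad\eta=\sum_{j\in I_c}\sum_ff\otimes f^\vee\colon M\to\Theta_cM .
\]
Here $f$ runs through a homogeneous basis of $\Hom(T_j,M)$. Put
\[
\delta=\sE\iota\sF\colon\Theta_c\to\Theta_c\Theta_c,\qquad\bd=\sE\tau\sF\colon\Theta_c\Theta_c\to\Theta_c .
\]
The form $\tr_j$ has degree $-2$. With the shift in \eqref{eq-theta}, $\eta$ and $\be$ therefore have degree $1$, while $\delta$ and $\bd$ have degree $-1$.

\begin{lem}\label{lem-barbell}
For both colors, $\be\eta$ acts on $T_i$ as $2i\varepsilon_i$.
\end{lem}

\begin{proof}
We have $\be\eta=\sum_j\sum_fff^\vee$, and we use \eqref{eq-dual}. If $i\in I_c$, then only $j=i$ contributes, and it gives $i\varepsilon_i+i\varepsilon_i$. Otherwise only $j=i\pm1$ contribute, and they give $(i-1)\varepsilon_i+(i+1)\varepsilon_i$. This includes the cases $i=0,1$, where the missing terms are zero.
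\end{proof}

\section{Diagrams for the graded block}\label{sec-dia}

Diagrams are read from bottom to top. The product $fh$ is composition, and $f\otimes h$ places $f$ to the left of $h$. Strands are counted from the right.

\subsection{The two-color calculus and its quotient}
\begin{defn}(\textbf{The two-color calculus})\label{defn-D}
The graded strict monoidal category $\D$ has as objects the words in $r$ and $g$. Its morphisms are generated by the following, for each color $c$:
\begin{gather*}
\eta=\dia{\draw(0,.6)--(0,1.4);\fill(0,.6)circle(.2);}\colon\emptyset\to c,\qquad
\be=\dia{\draw(0,0)--(0,.8);\fill(0,.8)circle(.2);}\colon c\to\emptyset,\\
\delta=\dia{\draw(0,0)--(0,.7)--(-.5,1.4);\draw(0,.7)--(.5,1.4);}\colon c\to cc,\qquad
\bd=\dia{\draw(0,1.4)--(0,.7)--(-.5,0);\draw(0,.7)--(.5,0);}\colon cc\to c .
\end{gather*}
The \textit{dots} $\eta,\be$ have degree $1$, and $\delta,\bd$ have degree $-1$. The \textit{barbell} of color $c$ is $\alpha_c=\be\eta$. The relations say that $(c,\bd,\eta)$ is an associative unital algebra, that $(c,\delta,\be)$ is a coassociative counital coalgebra, and that, with $c'$ the other color,
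\begin{gather}
(\bd\otimes1)(1\otimes\delta)=\delta\bd=(1\otimes\bd)(\delta\otimes1),\tag{Frob}\label{Frob}\\
\bd\delta=0,\tag{Needle}\label{Needle}\\
\alpha_c\otimes1_c=2\eta\be-1_c\otimes\alpha_c,\tag{BF1}\label{BF1}\\
\alpha_{c'}\otimes1_c=1_c\otimes\alpha_{c'}+2\eta\be-2\cdot1_c\otimes\alpha_c.\tag{BF2}\label{BF2}
\end{gather}
\end{defn}

This is the category $\D(\infty)$ of \cite{AT}, written in the usual algebraic form. Cups and caps are $\delta\eta$ and $\be\bd$, and isotopy invariance is encoded in the Frobenius algebra axioms, see \cite[Chapters~7--9]{EMTW}. The needle relation is often drawn as $\be\bd\delta=0$, which is equivalent because $\bd\delta=(\be\bd\delta\otimes1)\delta$.

\begin{lem}\label{lem-neck}
Put $\beta=1_c\otimes\alpha_c\otimes1_c$. Given the Frobenius algebra axioms, \eqref{BF1} is equivalent to
\begin{equation}\label{eq-neck}
2\cdot1_{cc}=\beta\delta\bd+\delta\bd\beta .
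\end{equation}
Moreover, in $\D$ we have
\begin{equation}\label{eq-beta}
\beta\delta=2\,\eta\otimes1_c-\delta(\alpha_c\otimes1_c),\qquad\bd\beta\delta=2\cdot1_c,
\end{equation}
and $cc\cong c\langle-1\rangle\oplus c\langle1\rangle$ in $\Mat(\D)$.
\end{lem}

\begin{proof}
The operation $f\mapsto(\bd\otimes1)(1\otimes f\otimes1)(1\otimes\delta)$ turns \eqref{BF1} into \eqref{eq-neck}. The operation $f\mapsto(\be\otimes1)f(1\otimes\eta)$ turns it back. Applying \eqref{BF1} to the left output of $\delta$ gives the first formula in \eqref{eq-beta}, and the second then follows from \eqref{Needle}. By the second formula, $\frac12\beta\delta\bd$ and $\frac12\delta\bd\beta$ are idempotents with images $c\langle1\rangle$ and $c\langle-1\rangle$. By \eqref{eq-neck} they are complementary.
\end{proof}

\begin{defn}(\textbf{The dead-end quotient})
Let $\QD$ be the quotient of $\D$ by the ideal generated by $1_x\otimes1_r$ and $1_x\otimes\alpha_g$, for all words $x$. That is, a diagram vanishes if its rightmost face meets a red edge or contains a green barbell. The category $\D$ still acts on $\QD$ by placing diagrams on the left.
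\end{defn}

Subtracting \eqref{BF1} from \eqref{BF2} shows that $\alpha_r-\alpha_g$ slides through every strand. In $\QD$ both barbells vanish in the rightmost face. So \textit{the two barbells agree in every face}, and we drop their color.

\begin{nota}
In $\QD$ we write $\alpha^{(k)}$ for the barbell with $k$ strands to its right. We write $\eta^{(k)},\be^{(k)},\delta^{(k)},\bd^{(k)}$ for the generators placed with $k-1$ strands to their right. All other strands are identities, and colors are determined by the context. Thus
\begin{equation}\label{eq-slide}
\alpha^{(0)}=0,\qquad\alpha^{(k)}=2\eta^{(k)}\be^{(k)}-\alpha^{(k-1)}.
\end{equation}
\end{nota}

\subsection{Normal ordering}
We call the $\eta^{(k)}$ and $\delta^{(k)}$ \textit{creations}. We call the $\be^{(k)}$, $\bd^{(k)}$ and $\alpha^{(k)}$ \textit{annihilations}.

\begin{lem}(\textbf{Normal ordering})\label{lem-normal}
For every word $x$, the space $\Hom_{\QD}(\emptyset,x)$ is spanned by products of creations.
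\end{lem}

\begin{proof}
Let $b$ be a creation and $a$ an annihilation. We claim that $ab$ is a linear combination of terms $b'a'$, $b'$, $a'$ and $1$, where $b'$ is a creation and $a'$ an annihilation. The interchange law gives $ab=b'a'$, unless $a$ is attached to an output of $b$ or is a barbell between the two outputs of $b$. The complete list of these exceptions is
\begin{align*}
\be\eta&=\alpha,&\bd(\eta\otimes1)&=1=\bd(1\otimes\eta),\\
\bd\delta&=0,&(\be\otimes1)\delta&=1=(1\otimes\be)\delta,\\
\beta\delta&=2\,\eta\otimes1-\delta(\alpha\otimes1),&(\bd\otimes1)(1\otimes\delta)&=\delta\bd=(1\otimes\bd)(\delta\otimes1).
\end{align*}
This proves the claim.

Let $C_n$ be the span of the products of at most $n$ creations with source $\emptyset$. The only annihilation with source $\emptyset$ is $\alpha^{(0)}=0$, so annihilations preserve $C_0$. By the claim and induction they preserve every $C_n$. Hence $\bigcup_nC_n$ contains $1_\emptyset$ and is stable under all generators, so it contains every morphism out of $\emptyset$.
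\end{proof}

\subsection{Jones--Wenzl projectors}
Let $w_i=c_i\cdots c_2c_1$ be the alternating word of length $i$ whose rightmost letter is green, with $w_0=\emptyset$. For $i\geq2$ we have the \textit{pitchforks}
\[
\psi_i=\eta^{(i)}\delta^{(i-1)}\colon w_{i-1}\to w_{i+1},\qquad
\bar\psi_i=\bd^{(i-1)}\be^{(i)}\colon w_{i+1}\to w_{i-1},
\]
both of degree zero.

\begin{defn}(\textbf{The projectors})\label{defn-jw}
Define $e_i\in\End_{\QD}(w_i)$ as follows, writing $e_i'=1_{c_{i+1}}\otimes e_i$. Let $e_0,e_1,e_2$ be identities, and
\begin{equation}\label{eq-jw}
e_{i+1}=e_i'-\frac{i-1}{i}\,e_i'\psi_i\bar\psi_ie_i'\qquad(i\geq2).
\end{equation}
Once $e_i$ is known to be idempotent, we let $P_i$ be its image in $\Kar(\Mat(\QD))$.
\end{defn}

The recursion in \cite{AT} has an extra $e_{i-2}$ on the rightmost $i-2$ strands between $\psi_i$ and $\bar\psi_i$. By part (a) below it is absorbed into $e_i'$, so the projectors are the same.

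Splitting the leftmost strand commutes with morphisms of the form $1_c\otimes f$. It also commutes with the two pitchforks, by coassociativity and \eqref{Frob}. Therefore
\begin{equation}\label{eq-comod}
\delta^{(i)}e_i=(1_{c_i}\otimes e_i)\delta^{(i)}\qquad(i\geq1).
\end{equation}

\begin{prop}\label{prop-jw}
For all $i\geq1$ the following hold.
\begin{itemize}
\item[(a)] $e_i$ is an idempotent of degree zero, and $e_ie_{i-1}'=e_i=e_{i-1}'e_i$.
\item[(b)] $e_i\eta^{(k)}=0$ for $1\leq k<i$.
\item[(c)] $c_iP_{i-1}\cong P_i\oplus P_{i-2}$ if $i\geq3$, and $c_iP_{i-1}=P_i$ if $i=1,2$.
\end{itemize}
\end{prop}

\begin{proof}
By \eqref{eq-slide}, statement (b) for a given $i$ implies
\begin{equation}\label{eq-kill}
e_i\alpha^{(k)}=0\quad(0\leq k<i),\qquad e_i\eta^{(i)}\be^{(i)}=\tfrac12\alpha^{(i)}e_i .
\end{equation}
For $i\leq2$ the only thing to check is $e_2\eta^{(1)}=0$. This holds because its source $r$ is zero in $\QD$. Now let $i\geq2$ and assume the proposition up to $i$.

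\textbf{Closing the leftmost strand.} We first show that
\begin{equation}\label{eq-close}
\be^{(i)}e_i\eta^{(i)}=\frac{i}{2(i-1)}\,\alpha^{(i-1)}e_{i-1}.
\end{equation}
For $i=2$ this is the definition of the barbell. For $i\geq3$, the unit and counit axioms give $\be^{(i)}\psi_{i-1}=\eta^{(i-1)}$ and $\bar\psi_{i-1}\eta^{(i)}=\be^{(i-1)}$. By \eqref{eq-jw} and \eqref{eq-kill}, the left side of \eqref{eq-close} is therefore
\[
\alpha^{(i-1)}e_{i-1}-\frac{i-2}{i-1}\,e_{i-1}\eta^{(i-1)}\be^{(i-1)}e_{i-1}
=\Bigl(1-\frac{i-2}{2(i-1)}\Bigr)\alpha^{(i-1)}e_{i-1},
\]
as required.

\textbf{(a) and (c).} Put $\Psi=e_i'\psi_i$ and $\bar\Psi=\bar\psi_ie_i'$. Then $\Psi e_{i-1}=\Psi$ by \eqref{eq-comod} and (a). Using \eqref{eq-close}, \eqref{eq-comod} and \eqref{eq-beta} in turn, we get
\[
\bar\Psi\Psi=\bd^{(i-1)}\bigl(1\otimes\be^{(i)}e_i\eta^{(i)}\bigr)\delta^{(i-1)}
=\frac{i}{2(i-1)}\,\bd^{(i-1)}\alpha^{(i-1)}\delta^{(i-1)}e_{i-1}=\frac{i}{i-1}\,e_{i-1}.
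\]
So $\pi=\frac{i-1}{i}\Psi\bar\Psi$ is an idempotent endomorphism of $c_{i+1}P_i$. Its image is isomorphic to $P_{i-1}$, and $\pi\Psi=\Psi$. Since $e_{i+1}=e_i'-\pi$, we obtain (a) and (c) for $i+1$, and also $e_{i+1}\psi_i=e_{i+1}\Psi=0$.

\textbf{(b).} For $k<i$ the dot $\eta^{(k)}$ is already killed by $e_i'$. For $k=i$, the two leftmost letters of the source of $\eta^{(i)}$ are equal. Inserting \eqref{eq-neck} there gives
\[
2\,e_{i+1}\eta^{(i)}=e_{i+1}\alpha^{(i-1)}\psi_i\bd^{(i-1)}+e_{i+1}\psi_i\bd^{(i-1)}\alpha^{(i-1)}.
\]
The first term vanishes because $e_i'\alpha^{(i-1)}=0$ by \eqref{eq-kill}. The second vanishes because $e_{i+1}\psi_i=0$.
\end{proof}

\begin{defn}
Let $\Mat(\QDk)$ be the full subcategory of $\Kar(\Mat(\QD))$ consisting of the finite sums of shifts of the $P_i$.
\end{defn}

\begin{cor}\label{cor-vacuum}
\begin{itemize}
\item[(a)] Every word is isomorphic to an object of $\Mat(\QDk)$.
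\item[(b)] $\Hom(\emptyset,P_0)$ is spanned by $1_\emptyset$, $\Hom(\emptyset,P_1)$ is spanned by the green dot $\eta$, and $\Hom(\emptyset,P_i)=0$ for $i\geq2$.
\end{itemize}
\end{cor}

\begin{proof}
\textbf{(a).} By Lemma~\ref{lem-neck}, every word is a sum of shifted alternating words. Those with rightmost letter $r$ are zero. By Proposition~\ref{prop-jw}(c) and induction, $w_i$ is a sum of objects $P_j$ with $j\equiv i\bmod2$.

\textbf{(b).} By Lemma~\ref{lem-normal} we need only consider $e_if$, where $f\colon\emptyset\to w_i$ is a product of creations. Each creation adds one strand, which settles $i=0,1$. Let $i\geq2$. A creation whose target is alternating must be a dot, so the last factor of $f$ is some $\eta^{(k)}$. If $k<i$, then $e_if=0$ by Proposition~\ref{prop-jw}(b). If $k=i$, then the preceding factor has target $w_{i-1}$, so it is a dot $\eta^{(k')}$ with $k'<i$. Interchanging the two dots returns us to the first case.
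\end{proof}

\subsection{The equivalence}
For a word $x=x_n\cdots x_1$ put $\Theta_x=\Theta_{x_n}\cdots\Theta_{x_1}$.

\begin{lem}\label{lem-action}
The natural transformations $\eta,\be,\delta,\bd$ of Subsection~\ref{sub-trace} define a graded action of $\D$ on $\Tgr$, in which $x$ acts as $\Theta_x$. The graded functor $x\mapsto\Theta_xT_0$ factors through $\QD$.
\end{lem}

\begin{proof}
\textbf{Frobenius axioms.} The triples $(\Theta_c,\bd,\eta)$ and $(\Theta_c,\delta,\be)$ are the monad and the comonad of the two adjunctions. Relation \eqref{Frob} is the interchange law for $\iota$ and $\tau$.

\textbf{Needle.} We have $\tau\iota=0$ because $\tr_j(1)=0$.

\textbf{Barbell forcing.} By Lemma~\ref{lem-barbell}, $\gamma=\sF\alpha_c\sE$ acts on $\sF\sE V=(V_j\otimes\End(T_j))_j$ as multiplication by $2j\varepsilon_j$. For $a=1$ and $a=\varepsilon_j$, and hence for all $a\in\End(T_j)$, we have
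\[
2a=\tr_j(a)\cdot2j\varepsilon_j+\tr_j(2j\varepsilon_ja)\cdot1 .
\]
This says $2=\gamma\iota\tau+\iota\tau\gamma$. Placing it between $\sE$ and $\sF$ gives \eqref{eq-neck}, and thus \eqref{BF1}. By Lemma~\ref{lem-barbell}, $\alpha_r$ and $\alpha_g$ act in the same way, so \eqref{BF2} reduces to \eqref{BF1}.

\textbf{Dead-end relations.} We have $\Theta_rT_0=0$, and $\alpha_g$ acts on $T_0$ as zero.
\end{proof}

Since $\Tgr$ is additive and idempotent complete, this functor extends to
\[
\Di\colon\Kar(\Mat(\QD))\to\Tgr,\qquad\text{with }\Di(cX)\cong\Theta_c\Di(X)\text{ naturally in }X.
\]
For $i\geq1$, consider the dots on the leftmost strand,
\[
\mathsf u_{i-1}=e_i\eta^{(i)}\colon P_{i-1}\to P_i,\qquad\mathsf d_i=\be^{(i)}e_i\colon P_i\to P_{i-1}.
\]

\begin{thm}(\textbf{The diagrammatic presentation})\label{thm-main}
The functor $\Di$ is an equivalence of graded categories, and so is its restriction
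\[
\Di\colon\Mat(\QDk)\to\Tgr .
\]
There are isomorphisms $\Di(P_i)\cong T_i$ under which $\mathsf u_i\mapsto u_i$ and $\mathsf d_i\mapsto i\,d_i$.
\end{thm}

\begin{proof}
\textbf{Objects.} We have $\Di(P_0)=T_0$. Comparing Proposition~\ref{prop-jw}(c) with \eqref{eq-fusion}, and cancelling summands, we get $\Di(P_i)\cong T_i$ by induction. So both functors are essentially surjective.

\textbf{Morphisms.} It suffices to show that $\Di$ is bijective on $\Hom(x,y)$ for words $x,y$. The cup $\delta\eta$ and the cap $\be\bd$ make $c\otimes-$ self-adjoint on $\QD$. Their images make $\Theta_c$ self-adjoint, and $\Di$ carries the bijection $\Hom(cx,y)\cong\Hom(x,cy)$ to the corresponding one for $\Theta_c$. Thus we may assume $x=\emptyset$. By Corollary~\ref{cor-vacuum}(a) we may then replace $y$ by $P_i$, and we are left with
\[
\Hom(\emptyset,P_i)\to\Hom(T_0,T_i).
\]
For $i\geq2$ both sides are zero, by Corollary~\ref{cor-vacuum}(b) and Proposition~\ref{prop-trans}(a). For $i=0$ and $i=1$, the left side is spanned by $1_\emptyset$ and $\eta$ respectively. Their images are $1_{T_0}$ and $d_1\otimes d_1^\vee=d_1\otimes u_0$, which are bases of the right side. So the map is bijective for all $i$.

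\textbf{Arrows.} By \eqref{eq-kill} we have $\mathsf u_{i-1}\mathsf d_i=\frac12\alpha^{(i)}e_i$, and by Lemma~\ref{lem-barbell} this maps to $i\varepsilon_i\neq0$. Hence $\mathsf u_{i-1}$ maps to a non-zero multiple of $u_{i-1}$. Rescale the isomorphisms $\Di(P_i)\cong T_i$ in turn to make these multiples $1$. Then $\mathsf d_i\mapsto i\,d_i$.
\end{proof}

\begin{cor}
The inclusion $\Mat(\QDk)\to\Kar(\Mat(\QD))$ is an equivalence. In particular, $\Mat(\QDk)$ is idempotent complete.
\end{cor}

\begin{proof}
Both sides are equivalent to $\Tgr$ by means of $\Di$.
\end{proof}

\begin{rem}
In \cite{AT} the image of $\mathsf d_i$ is normalized as $2^id_i$. By \eqref{eq-close} and \eqref{eq-kill} we have $\mathsf d_{i+1}\mathsf u_i=\frac{i+1}{i}\,\mathsf u_{i-1}\mathsf d_i$. So once $\mathsf u_i\mapsto u_i$ is fixed, the scalars $i$ are forced up to a common factor. The ratio $2$ is what results if $e_{i+1}$ is replaced by its leading term $e_i'$. This correction concerns only the normalization of the arrows.
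\end{rem}

\subsection{Diagrams for the projective endofunctors}
We finish with the second equivalence of \cite{AT}. Let $p\mathbf{End}^{\mathrm{fs}}_\Theta(\Tgr)$ have as objects the shifts of the functors $\Theta_x$. Its morphisms are the natural transformations that vanish on almost all $T_i$.

Let $\Mat^{\mathrm{fs}}_\infty(\QDk)_c$ have as objects the shifts of words. Its morphisms $x\to y$ are the matrices $F=(F_{ji}\colon xP_i\to yP_j)$ with finitely many non-zero entries such that
\begin{equation}\label{eq-nat}
F\,(1_x\otimes f)=(1_y\otimes f)\,F\qquad\text{for all }i,j\text{ and all }f\colon P_i\to P_j .
\end{equation}
Because of the finiteness conditions, both categories are understood as non-unital.

\begin{thm}(\textbf{The presentation of the endofunctors})
The assignment $\Theta_x\mapsto x$ extends to a graded equivalence $p\mathbf{End}^{\mathrm{fs}}_\Theta(\Tgr)\to\Mat^{\mathrm{fs}}_\infty(\QDk)_c$.
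\end{thm}

\begin{proof}
A natural transformation $\Theta_x\to\Theta_y$ is the same as a family of maps $\Theta_xT_i\to\Theta_yT_i$ that is natural for all morphisms $T_i\to T_j$. Taking $f=e_i$ in \eqref{eq-nat} shows that $F$ is diagonal. Then \eqref{eq-nat} says exactly that the family $(F_{ii})_i$ is natural for all morphisms $P_i\to P_j$. By Theorem~\ref{thm-main} and the isomorphisms $\Di(xP_i)\cong\Theta_xT_i$, the functor $\Di$ gives a bijection between the two kinds of families. This bijection preserves composition, degrees and supports.
\end{proof}

\begin{thebibliography}{EMTW}

\bibitem[An1]{An1} H.H.~Andersen, Tensor products of quantized tilting modules, \emph{Comm. Math. Phys.} 149 (1992), 149--159.

\bibitem[An2]{An2} H.H.~Andersen, The strong linkage principle for quantum groups at roots of $1$, \emph{J. Algebra} 260 (2003), 2--15.

\bibitem[APW]{APW} H.H.~Andersen, P.~Polo and K.~Wen, Representations of quantum algebras, \emph{Invent. Math.} 104 (1991), 1--59.

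\bibitem[AST]{AST} H.H.~Andersen, C.~Stroppel and D.~Tubbenhauer, Cellular structures using $\Uq$-tilting modules, \emph{Pacific J. Math.} 292 (2018), 21--59. arXiv:1503.00224.

\bibitem[AT]{AT} H.H.~Andersen and D.~Tubbenhauer, Diagram categories for $\Uq$-tilting modules at roots of unity, \emph{Transform. Groups} 22 (2017), 29--89. arXiv:1409.2799.

\bibitem[El]{El} B.~Elias, The two-color Soergel calculus, \emph{Compos. Math.} 152 (2016), 327--398. arXiv:1308.6611.

\bibitem[EK]{EK} B.~Elias and M.~Khovanov, Diagrammatics for Soergel categories, \emph{Int. J. Math. Math. Sci.} (2010), Art. ID 978635.

\bibitem[EL]{EL} B.~Elias and I.~Losev, Modular representation theory in type $A$ via Soergel bimodules, arXiv:1701.00560.

\bibitem[EMTW]{EMTW} B.~Elias, S.~Makisumi, U.~Thiel and G.~Williamson, \emph{Introduction to Soergel bimodules}, RSME Springer Series 5, Springer, 2020.

\bibitem[EW]{EW} B.~Elias and G.~Williamson, Soergel calculus, \emph{Represent. Theory} 20 (2016), 295--374. arXiv:1309.0865.

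\bibitem[KS]{KS} M.~Khovanov and P.~Seidel, Quivers, Floer cohomology, and braid group actions, \emph{J. Amer. Math. Soc.} 15 (2002), 203--271.

\bibitem[LW]{LW} N.~Libedinsky and G.~Williamson, The anti-spherical category, \emph{Adv. Math.} 405 (2022), 108509. arXiv:1702.00459.

\bibitem[MT]{MT} M.~Mackaay and D.~Tubbenhauer, Two-color Soergel calculus and simple transitive $2$-representations, \emph{Canad. J. Math.} 71 (2019), 1523--1566. arXiv:1609.00962.

\bibitem[M\"u]{Mu} M.~M\"uger, From subfactors to categories and topology I, \emph{J. Pure Appl. Algebra} 180 (2003), 81--157.

\bibitem[Pa]{Pa} J.~Paradowski, Filtrations of modules over the quantum algebra, \emph{Proc. Sympos. Pure Math.} 56, Part 2 (1994), 93--108.

\bibitem[RW]{RW} S.~Riche and G.~Williamson, Tilting modules and the $p$-canonical basis, \emph{Ast\'erisque} 397 (2018). arXiv:1512.08296.

\bibitem[Sa]{Sa} S.F.~Sawin, Quantum groups at roots of unity and modularity, \emph{J. Knot Theory Ramifications} 15 (2006), 1245--1277.

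\bibitem[We]{We} H.~Wenzl, On sequences of projections, \emph{C. R. Math. Rep. Acad. Sci. Canada} 9 (1987), 5--9.

\end{thebibliography}
\end{document}
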